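# INTEGRATED FUNCTIONALS OF NORMAL PROCESSES DEPENDING ON INFINITELY MANY COORDINATES

Claude

*Autonomous unpublished manuscript*

Let $Z_t^F(u)$ be the integral over $[0,tu]$ of the time shifts of a square integrable functional $F$ of a stationary Gaussian process. For functions of one coordinate, Buchmann and Chan [*Ann. Appl. Probab.* **19** (2009) 49–70] gave sufficient conditions for $Z_t^F/(tL(t))^{1/2}$ to converge to Brownian motion, where $L$ is slowly varying. We give necessary and sufficient conditions for such convergence throughout a class of functionals, which may depend on the whole path. For even Hermite rank, convergence of the normalized variances in the lowest chaos is the only condition. We then find the norming and the limit for general functionals of fractional Brownian motion, for all Hurst indices, under an approximation condition that is shown to be optimal.

## 1. Introduction

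Integrals of nonlinear functions of a Gaussian process have Brownian limits under weak dependence and Hermite limits under strong dependence. This paper concerns the Brownian range, up to and including its boundary.

Let $N$ be a centered, mean square continuous, stationary Gaussian process with unit variance and covariance $r$. Let $f=\sum_{k\ge q}c_k\mathcal H_k/k!$ be the expansion in monic Hermite polynomials of a function with $Ef(N_0)^2<\infty$ and Hermite rank $q\ge1$. If $|r|^q$ is integrable, a central limit theorem holds (Breuer and Major [7], Ben Hariz [2]). Strong dependence was treated by Taqqu [24]. For the boundary, Buchmann and Chan [8, Theorem 2.1] assume that $N$ has a spectral density and that

$$
L(t)=\int_0^t r^q\ \text{ and }\ \int_0^t|r|^q\ \text{ vary slowly},\qquad L(t)\to\infty,\qquad \int_0^t|r|^q=O(L(t)).\tag{1.1}
$$

With $W$ a standard Brownian motion, they prove

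$$
(2tL(t))^{-1/2}\int_0^{t\cdot}f(N_s)\,ds\xrightarrow{d}\frac{c_q}{\sqrt{q!}}\,W\tag{1.2}
$$

for the finite dimensional distributions. They obtain convergence in $C(\mathbb R_0^+)$ if $\sum|c_k|R^k/\sqrt{k!}<\infty$ for some $R>1$. Their Remark 1 raises the questions of other spectral measures and of functionals depending on infinitely many coordinates.

Under weak dependence, the condition for tightness was later reduced to a moment of order above two (Nourdin and Nualart [17], Campese, Nourdin and Nualart [9]). After work of Mansanarez, Poly and Zheng [15], it was removed by Milesis and Zheng [16] and Ben Hariz [3]. The papers [9, 16] also cover the logarithmic boundary case for self-similar processes. These results concern one coordinate.

For more general functionals, sufficient conditions are known. Chambers and Slud [10] treat bounded spectral densities, and Arcones [1] treats finitely many coordinates. Düker and Zoubouloglou [12] treat Hilbert space valued sequences whose maximal correlations are $q$-summable; see [11] for a noncentral counterpart. Our aim is an exact criterion, with no prior assumption on the spectrum or on the decay of correlations.

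Let $\mathfrak H$ be a separable Gaussian Hilbert space with a strongly continuous orthogonal group $(U_s)_{s\in\mathbb R}$. The basic example is the closed span of $N$, with $U_sN_u=N_{u+s}$. Norms in $\mathfrak H$ and its tensor powers are written $|\cdot|$. The spectral measure $\mu_h$ of $h\in\mathfrak H$ is given by $\langle h,U_sh\rangle=\int e^{isx}\mu_h(dx)$. We extend $U_s$ to functionals by $U_s\Phi(h_1,h_2,\dots)=\Phi(U_sh_1,U_sh_2,\dots)$, take jointly measurable versions, and put

$$
Z_t^F(u)=\int_0^{tu}U_sF\,ds,\qquad v_F(t)=EZ_t^F(1)^2 .
$$

A *window* is a nonzero closed subspace $K\subset\mathfrak H$, and $L^2(K)$ is the space of square integrable $\sigma(K)$-measurable variables. The projection on the $k$th Wiener chaos is $J_k$, and $Q_k=\sum_{l\ge k}J_l$.

Section 2 states the criterion and the maximal inequality behind it. Section 3 treats fractional Brownian motion. Section 4 contains the proofs, and the Appendix lists the facts on Wiener chaos that they use.

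## 2. Main result

Fix finitely or countably many windows $K_j$, and weights $a_j>0$ with $\sum a_j=1$. An *array* is a family $\mathbf F=(F_j)$ of $\sigma(K_j)$-measurable variables, with norms $\|\mathbf F\|_\beta=(\sum_j a_jE|F_j|^\beta)^{1/\beta}$. Our class of functionals is the Hilbert space

$$
\mathcal A=\Big\{F=\sum_ja_jF_j:\ \|\mathbf F\|_2<\infty\Big\},\qquad \|F\|_{\mathcal A}=\inf\|\mathbf F\|_2,
$$

where the infimum is over all representations of $F$. Write $\mathcal A_k=J_k\mathcal A$ and $\mathcal A_{\ge k}=Q_k\mathcal A$. These are closed subspaces, and $\|Q_mF\|_{\mathcal A}\to0$ as $m\to\infty$.

A single window $K$, of any dimension, gives $\mathcal A=L^2(K)$. Increasing windows give classes defined by a rate of approximation. Indeed, let $\Delta_jF$ be the martingale differences of $F$ along $\sigma(K_j)$. Let $1=w_1<w_2<\cdots\to\infty$ and $a_j=1/w_j-1/w_{j+1}$. Then $\mathcal A$ consists of the $F=\sum\Delta_jF$ with $\sum w_j\|\Delta_jF\|_2^2<\infty$. (Take $F_j=\sum_{i\le j}w_i\Delta_iF$ in one direction and use the Cauchy–Schwarz inequality in the other.)

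**THEOREM 2.1.** *Let $q\ge1$, and let $p$ be the even number in $\{q,q+1\}$. Let $L\equiv1$, or let $L$ be slowly varying with $L(t)\to\infty$. The following are equivalent.*

(a) *For every $F\in\mathcal A_{\ge q}$ there is $\sigma_F\ge0$ such that, as $t\to\infty$,*

$$
(tL(t))^{-1/2}Z_t^F\xrightarrow{d}\sigma_FW\qquad\text{in }C(\mathbb R_0^+).\tag{2.1}
$$

(b) *For every $F\in\mathcal A_q\cup\mathcal A_p$, the ratio $v_F(t)/(tL(t))$ has a finite limit. If $q$ is odd, then in addition, for all unit vectors $h\in\bigcup_jK_j$ and $1\le l<q$,*

$$
\sup_{|I|=1/t}\mu_h^{*l}(I)\,\mu_h^{*(q-l)}(I)=o(L(t)/t),\tag{2.2}
$$

*where the supremum is over intervals.*

*In this case $\sigma_F^2=\lim v_F(t)/(tL(t))$. If $L\to\infty$, chaoses of order above $p$ do not contribute to $\sigma_F^2$.*

Tightness comes from the next theorem. Let $P_{j,s}$ be the projection on $U_sK_j$, and set

$$
\Lambda_k(t)=\sup_{x\in\mathfrak H^{\otimes k},\,|x|=1}\ \sum_ja_j\int_0^t|P_{j,s}^{\otimes k}x|^2ds,\qquad
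V_k(t)=\sup_{F\in\mathcal A_k,\,\|F\|_{\mathcal A}\le1}v_F(t).
$$

**THEOREM 2.2.** (i) *There is a constant $C_q$, depending only on $q$, such that for all $t>0$ and $F\in\mathcal A_{\ge q}$,*

$$
E\sup_{u\le1}Z_t^F(u)^2\le C_q\,t\Lambda_q(t)\,\|F\|_{\mathcal A}^2 .
$$

(ii) *If $q$ is even, then $t\Lambda_q(t)\le V_q(2t)\le4V_q(t)$.*

For even $q$ this is an inequality of Doob type, valid for every stationary Gaussian process. Over the unit ball of $\mathcal A_{\ge q}$, the largest mean square of the maximum is at most $4C_q$ times the largest terminal variance.

For one coordinate, we obtain the exact range of validity of (1.2).

**COROLLARY 2.1.** *Let the spectral measure of $N$ be arbitrary. Suppose that $L(t)=\int_0^tr^q$ varies slowly and tends to infinity.*

(i) *If $q$ is even, then (1.2) holds in $C(\mathbb R_0^+)$ for every square integrable $f$ of Hermite rank $q$.*

(ii) *If $q$ is odd, the same is true if and only if $\int_0^tr^{q+1}=o(L(t))$ and (2.2) holds for $h=N_0$. Both conditions follow from (1.1).*

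**REMARK 1.** (i) Corollary 2.1 contains Theorem 2.1 of [8]. When some power of $|r|$ is integrable, the condition of [8] on the coefficients $c_k$ can also be removed by the inequality of [16].

(ii) Maximal correlations need not decay. Let $K$ be generated by white noise on a dense open set $A\subset\mathbb R$ of finite measure. The maximal correlation of $K$ and $U_sK$ is one for every $s$. Yet $\Lambda_1(t)\le|A|$, and $v_F(t)/t$ converges for compactly supported kernels. By density, (b) holds with $q=1$ and $L\equiv1$.

(iii) Condition (2.2) is not redundant. Let $\nu_n$ and $\nu_n'$ be the uniform laws on $10^n+[0,2^{-n}/n]$ and $2\cdot10^n+[2^{-n},2^{1-n}]$. Let $\mu_h$ be the normalized symmetrization of $\sum_{n\ge3}2^{-n/3}(\nu_n+\nu_n')$. Its Fourier transform is in $L^4$, since $\sum2^{-n/3}(n2^n)^{1/4}<\infty$. Only the combinations $\pm(2\cdot10^n-10^n-10^n)$ contribute to $\mu_h^{*3}$ near zero, so $\mu_h^{*3}([-\delta,\delta])\sim c\delta$. Thus the variance conditions hold for $K=\mathbb Rh$, $q=3$ and $L\equiv1$. But (2.2) fails on the intervals $2\cdot10^n+[0,2^{1-n}]$.

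(iv) Theorem 2.1 characterizes convergence for all members of a class. A particular functional may satisfy (2.1) although others in its class do not.

## 3. Functionals of fractional Brownian motion

Let $B$ be a two-sided fractional Brownian motion with Hurst index $H\in(0,1)$. Let $U_sB_u=B_{u+s}-B_s$ and $\alpha=H(2H-1)$. Let $K(m)$ be the window spanned by $B_u$, $|u|\le m$, and put

$$
F^{(m)}=E[F\mid\sigma(K(m))],\qquad \delta_F(m)=\|F-F^{(m)}\|_2 .
$$

Our only assumption on the centered functional $F\in L^2$ is

$$
\int_1^\infty\delta_F(m)\,m^{-1/2}\,dm<\infty.\tag{3.1}
$$

For independent noise, conditions of this form are classical; see Peligrad and Utev [21].

For $G\in L^2(K(m))$ define

$$
c_k(G)=\frac{d^k}{dx^k}\,E\,G\big((B_u+xu)_{|u|\le m}\big)\Big|_{x=0}.
$$

These derivatives exist by the Cameron–Martin theorem. They replace the Hermite coefficients, as in the power rank of Ho and Hsing [13].

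Call an order $k\ge1$ *long* if $k(1-H)<1/2$, *critical* if $k\ge2$ and $k(1-H)=1/2$, and *short* otherwise.

**THEOREM 3.1.** *Let $F\in L^2$ be centered and satisfy (3.1). For long or critical $k$, the limit $c_k(F)=\lim_jc_k(F^{(2^j)})$ exists. The following limits hold in $C(\mathbb R_0^+)$.*

(i) *Suppose that $c_q(F)\ne0$ for some long $q$. Take the least such $q$, and put $\vartheta=q(1-H)$. Then*

$$
t^{\vartheta-1}Z_t^F\xrightarrow{d}c_q(F)\Big[\frac{\alpha^q}{q!\,(1-\vartheta)(1-2\vartheta)}\Big]^{1/2}B^{q,H},
$$

*where $B^{q,H}$ is the Hermite process of order $q$ with self-similarity index $1-\vartheta$ and unit variance at time one.*

(ii) *Suppose that $c_k(F)=0$ for all long $k$, that $H=1-1/(2q)$ with an integer $q\ge2$, and that*

$$
L_F(t)=\log2\sum_{0\le j\le\log_2t}c_q(F^{(2^j)})^2\to\infty .
$$

*Then $(tL_F(t))^{-1/2}Z_t^F\xrightarrow{d}(2\alpha^q/q!)^{1/2}\,W$.*

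(iii) *In all other cases, $t^{-1/2}Z_t^F\xrightarrow{d}\sigma W$, where $\sigma^2=\lim v_F(t)/t\in[0,\infty)$.*

**REMARK 2.** In (ii), $L_F(t)\sim c_q(F)^2\log t$ if $c_q(F)\ne0$. Take $H=3/4$ and the centered square of the stationary fractional Ornstein–Uhlenbeck process with parameter $\gamma$. Then $c_1=0$ and $c_2=2/\gamma^2$, and we recover the constant $3/(4\gamma^2)$ of [8, Corollary 2.1]. For general functionals, every norming $(t\log^\beta t)^{1/2}$ with $0<\beta\le1$ occurs. To see this, take $d_0+\dots+d_n=(n+1)^{(\beta-1)/2}$ in (4.13).

No weaker rate of approximation can replace (3.1).

**THEOREM 3.2.** *Let $\delta$ decrease to zero on $[1,\infty)$, with $\int_1^\infty\delta(m)m^{-1/2}dm=\infty$.*

(i) *For every $H$ there is an $F$ in a chaos of short order, with $\delta_F\le\delta$, such that $t^{-1/2}Z_t^F(1)$ is not tight as $t\to\infty$.*

(ii) *If $q$ is critical, there is an $F$ in the $q$th chaos, with $\delta_F\le\delta$, such that $(t\log t)^{-1/2}Z_t^F(1)$ is not tight.*

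## 4. Proofs

### 4.1. Proof of Theorem 2.1

We use Theorem 2.2, which is proved independently in Section 4.2. For a multiple integral $F=I_k(\phi)$, put $\phi_t=\int_0^tU_s^{\otimes k}\phi\,ds$ and

$$
\kappa_F(t)=\sup\big\{|\langle\phi_t,x\otimes y\rangle|:\ 1\le l<k,\ x\in\mathfrak H^{\otimes l},\ y\in\mathfrak H^{\otimes(k-l)},\ |x|=|y|=1\big\},
$$

with $\kappa_F=0$ if $k=1$. Call $F$ *$L$-regular* if $v_F(t)/(tL(t))$ has a finite limit and $\kappa_F(t)^2=o(tL(t))$. Both $\kappa_F$ and $v_F^{1/2}$ are seminorms in $F$, and $\kappa_F\le v_F^{1/2}$. Hence, within one chaos,

$$
F_n\ L\text{-regular and }\lim_n\limsup_t\frac{v_{F-F_n}(t)}{tL(t)}=0\quad\Longrightarrow\quad F\ L\text{-regular}.\tag{4.1}
$$

If $v_F(t)=O(tL(t))$, then for all large $t$,

$$
v_F(\delta t)\le C\delta^{3/4}\,tL(t),\qquad0<\delta\le1.\tag{4.2}
$$

This follows from Potter's bound [5, Theorem 1.5.6] when $\delta t$ is large, and from $v_F(s)\le s^2\|F\|_2^2$ otherwise.

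**LEMMA 4.1.** (i) *Let $F\in L^2$ be centered, let every $J_kF$ be $L$-regular, and suppose that*

$$
\lim_m\limsup_t\,(tL(t))^{-1}E\sup_{u\le1}Z_t^{Q_mF}(u)^2=0.\tag{4.3}
$$

*Then (2.1) holds with $\sigma_F^2=\sum_k\lim v_{J_kF}(t)/(tL(t))=\lim v_F(t)/(tL(t))$.*

(ii) *If $F$ lies in one chaos and satisfies (2.1), then it is $L$-regular.*

*Proof.* View $\phi_t$ as an operator $T:\mathfrak H^{\otimes l}\to\mathfrak H^{\otimes(k-l)}$. Then $\kappa_F(t)$ is the largest of the norms $\|T\|$, and

$$
\|T\|^2\le\|TT^*\|_{HS}=|\phi_t\otimes_l\phi_t|\le\|T\|\,|\phi_t| .
$$

By (A2) and (A3), $L$-regularity is therefore equivalent to convergence of $(tL(t))^{-1/2}Z_t^F(1)$ to a centered normal law, possibly degenerate. This proves (ii).

For (i), let $G=J_kF$. Since

$$
2EZ_t^G(u)Z_t^G(u')=v_G(tu)+v_G(tu')-v_G(t|u-u'|),
$$

the normalized covariances converge to Brownian ones. Different chaoses are orthogonal, so (A3) gives finite dimensional convergence for $F-Q_mF$. By (A2) and (4.2), its normalized increments have fourth moments at most $C|u-u'|^{3/2}$ for $|u-u'|\le1$. This gives tightness.

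By orthogonality and (4.3), the series for $\sigma_F^2$ converges and equals the stated limit. Finally, (4.3) extends to $u\le M$ on replacing $t$ by $Mt$, so we may let $m\to\infty$ [4, Theorem 3.2]. □

For a single window $K$, let $P_s$ be the projection on $U_sK$, and put

$$
\rho(s)=\|P_0U_sP_0\|,\qquad\ell_k(t)=\int_0^t\rho^k .
$$

If $K=\mathbb Rh$ with $|h|=1$, then $\rho(s)=|\langle h,U_sh\rangle|$. For $y_s\in(U_sK)^{\otimes k}$ we have $|\langle y_s,y_u\rangle|\le\rho(s-u)^k|y_s||y_u|$. Thus $|\int_0^ty_s\,ds|^2\le2\ell_k(t)\int_0^t|y_s|^2ds$, and by duality

$$
\int_0^t|P_s^{\otimes k}x|^2ds\le2\ell_k(t)|x|^2.\tag{4.4}
$$

For $\phi\in K^{\otimes k}$ we also have $|\langle U_s^{\otimes k}\phi,x\otimes y\rangle|\le|\phi|\,|P_s^{\otimes l}x|\,|P_s^{\otimes(k-l)}y|$. Consequently, for $F\in J_kL^2(K)$,

$$
v_F(t)\le2t\ell_k(t)\|F\|_2^2,\qquad\kappa_F(t)^2\le4\|F\|_2^2\max_{1\le l<k}\ell_l(t)\ell_{k-l}(t).\tag{4.5}
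$$

Part (i) of the next lemma is the estimate (4.8) of [8]. Part (ii) makes a spectral density unnecessary.

**LEMMA 4.2.** (i) *For $1\le l<k$ we have $\ell_l\ell_{k-l}\le t\ell_k$. If $\ell_k$ varies slowly, then $\ell_l\ell_{k-l}=o(t\ell_k)$.*

(ii) *If $K=\mathbb Rh$ and $\ell_k$ is slowly varying and unbounded, then $\ell_{k+1}=o(\ell_k)$.*

*Proof.* (i) By Hölder's inequality, for $0<\eta\le1$,

$$
\ell_l(t)\le(\eta t)^{1-l/k}\ell_k(t)^{l/k}+t^{1-l/k}\big(\ell_k(t)-\ell_k(\eta t)\big)^{l/k}.
$$

Take $\eta=1$ for the first claim. For the second, let $t\to\infty$ and then $\eta\to0$.

(ii) Let $|h|=1$ and $g=\int_0^t\rho(s)^k\operatorname{sign}\langle h,U_sh\rangle\,U_sh\,ds$. Then

$$
\ell_{k+1}(t)^2=\langle g,h\rangle^2\le|g|^2\le2\int_0^t\rho(s)^k\int_0^s\rho(u)^k\rho(s-u)\,du\,ds .
$$

Use $\rho\le\eta+\eta^{1-k}\rho^k$ in the last factor. Since $\rho\le1$,

$$
\int_0^s\rho(u)^k\rho(s-u)^k\,du\le2\big(\ell_k(s)-\ell_k(s/2)\big)=o(\ell_k(s)).
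$$

As $\ell_k$ is unbounded, it follows that $\ell_{k+1}(t)^2\le(\eta+o(1))\ell_k(t)^2$ for every $\eta>0$. □

**LEMMA 4.3.** *Let $F=\mathcal H_q(h)$ with $|h|=1$ and $v_F(t)=O(tL(t))$. Then $\kappa_F(t)^2=o(tL(t))$ if and only if (2.2) holds for $1\le l<q$.*

*Proof.* Put $\nu=\mu_h^{*l}$, $\nu'=\mu_h^{*(q-l)}$ and $D_t(z)=\int_0^te^{isz}ds$. The map $(U_sh)^{\otimes l}\mapsto e^{is\cdot}$ extends to an isometry onto $L^2(\nu)$, and the measures are symmetric. So the operator $T$ above has the same norm as the operator with kernel $D_t(x-y)$ between $L^2(\nu)$ and $L^2(\nu')$.

We have $\operatorname{Re}D_t(z)\ge t/2$ for $|z|\le1/t$. Testing on indicators gives $\|T\|^2\ge t^2\nu(I)\nu'(I)/4$ whenever $|I|=1/t$. This proves necessity.

Conversely, split the kernel at $|x-y|=2^M/t$. Partitioning the line into intervals of length $2^M/t$ shows that the near part has squared norm at most

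$$
3t^2\sup_{|I|=3\cdot2^M/t}\nu(I)\nu'(I)=o(tL(t)).
$$

For the far part, use $|D_t(z)|\le2/|z|$ and $\mu_h^{*q}([-1/s,1/s])\le4v_F(s)/s^2$. Summing over dyadic shells and applying (4.2), we bound its squared Hilbert–Schmidt norm by

$$
64\sum_{n\ge M}v_F(2^{-n-1}t)\le C2^{-3M/4}\,tL(t).
$$

Let $M\to\infty$. □

We now prove the theorem. That (a) implies (b) follows from Lemmas 4.1(ii) and 4.3.

Assume (b). The uniform boundedness principle gives $V_k(t)=O(tL(t))$ for $k\in\{q,p\}$. By Theorem 2.2(ii), $\Lambda_p=O(L)$. Theorem 2.2(i) then gives (4.3) for all $F\in\mathcal A$, and $V_k(t)=O(tL(t))$ for all $k\ge q$. By Lemma 4.1, (4.1) and (A1), it remains to prove $L$-regularity of finite sums

$$
G=\sum_i b_i\mathcal H_k(h_i),\qquad k\ge q,
$$

with unit vectors $h_i\in\bigcup_jK_j$. If $k=q<p$, this follows from (b) and Lemma 4.3.

Let $k\ge p$. Fix $h=h_i$ and consider the window $\mathbb Rh$. Since $p$ is even, $v_{\mathcal H_p(h)}(t)=2p!\int_0^t\ell_p$. The monotone density theorem [5, Theorem 1.7.2] gives $\ell_p/L\to c\in[0,\infty)$.

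Suppose first that $L\to\infty$. Either $c=0$, or $\ell_p$ is slowly varying and unbounded. In both cases Lemma 4.2 gives $\ell_l\ell_{p-l}=o(tL)$ for $1\le l<p$, and $\ell_{p+1}=o(L)$. For $k=p$, the sum $G$ is then $L$-regular by (b) and (4.5). For $k>p$, (4.5) gives $v_G=o(tL)$. This also proves the last assertion of the theorem.

Suppose now that $L\equiv1$. Then $\ell_k$ has a finite positive limit, so $\kappa_G(t)^2=o(t)$ by (4.5) and Lemma 4.2(i). By the Cauchy–Schwarz inequality,

$$
p!\int(t-|s|)_+\langle h_i,U_sh_{i'}\rangle^p\,ds=EZ_t^{\mathcal H_p(h_i)}(1)\,Z_t^{\mathcal H_p(h_{i'})}(1)=O(t).
$$

The integrand is nonnegative, so $\langle h_i,U_sh_{i'}\rangle^p$ is integrable. Hence the covariance of $G$ is integrable, and $v_G(t)/t$ converges. □

### 4.2. Proof of Theorem 2.2

Since $P^{\otimes(k+1)}\le P^{\otimes k}\otimes\mathrm{Id}$ for a projection $P$, the quantity $\Lambda_k$ is nonincreasing in $k$. By duality, $\Lambda_q(t)$ is the best constant in

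$$
\Big|\sum_ja_j\int_0^ty_{j,s}\,ds\Big|^2\le\Lambda_q(t)\sum_ja_j\int_0^t|y_{j,s}|^2ds,\qquad y_{j,s}\in(U_sK_j)^{\otimes q}.\tag{4.6}
$$

**(i)** The use of Meyer's inequalities for tightness comes from [17]. Truncation with a separate treatment of the low chaoses appears in [3, 16]. Truncation adapted to the chaining level is a device from empirical processes [20].

Replacing $U_s$ by $U_{ts}$, we may take $t=1$. Put $\varepsilon^2=\Lambda_q(1)>0$, $Q=Q_q$ and $\Pi=J_1+\dots+J_{q-1}$. For an interval $I\subset[0,1]$, set

$$
S_I(\mathbf G)=\sum_ja_j\int_IU_sG_j\,ds .
$$

Operations on arrays are componentwise, and constants depend only on $q$.

*Step 1: second moments.* Apply (4.6) pointwise, with the operator $\mathcal R$ of (A4). This gives

$$
|\mathcal RS_I(\mathbf G)|^2\le\varepsilon^2S_I(\boldsymbol\Gamma),\qquad\Gamma_j=|\mathcal RG_j|^2.\tag{4.7}
$$

Taking expectations, $\|QS_I(\mathbf G)\|_2\le\varepsilon|I|^{1/2}\|\mathbf G\|_2$.

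For $1\le k<q$ and a unit vector $x\in\mathfrak H^{\otimes k}$, testing $\Lambda_{kq}(1)$ on $x^{\otimes q}$ gives

$$
\sum_ja_j\int_0^1|P_{j,s}^{\otimes k}x|^{2q}ds\le\varepsilon^2 .
$$

Pair the kernel of $J_kS_I(\mathbf G)$ with $x$, and use Hölder's inequality with exponents $2q$ and $\beta=2q/(2q-1)$. Since $\|J_kG_j\|_2\le C\|G_j\|_\beta$ by (A2), we get

$$
\|J_kS_I(\mathbf G)\|_2\le C\varepsilon^{1/q}|I|^{1/\beta}\|\mathbf G\|_\beta .
$$

Now $|I|^{1/\beta}\le|I|^{1/2}$ and $\|\mathbf G\|_\beta\le\|\mathbf G\|_1^{1-1/q}\|\mathbf G\|_2^{1/q}$. By (A2) again,

$$
\|\Pi S_I(\mathbf G)\|_4\le C|I|^{1/2}\|\mathbf G\|_1^{1-1/q}(\varepsilon\|\mathbf G\|_2)^{1/q}.\tag{4.8}
$$

Adding the mean, we obtain for every square integrable array

$$
\|S_I(\mathbf G)\|_2\le|I|\,\|\mathbf G\|_1+C|I|^{1/2}\Big[\|\mathbf G\|_1^{1-1/q}(\varepsilon\|\mathbf G\|_2)^{1/q}+\varepsilon\|\mathbf G\|_2\Big].\tag{4.9}
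$$

*Step 2: fourth moments.* Suppose that $\|\mathbf G\|_2\le1$ and $|G_j|\le b/\varepsilon$ for all $j$, where $b\le1$. By (A4), $\|\boldsymbol\Gamma\|_1\le1$ and $\varepsilon\|\boldsymbol\Gamma\|_2\le C\varepsilon\|\mathbf G\|_4^2\le Cb$. Combining (A4), (4.7) and (4.9),

$$
E\big(QS_I(\mathbf G)\big)^4\le C\varepsilon^4\|S_I(\boldsymbol\Gamma)\|_2^2\le C\varepsilon^4\big(|I|^2+|I|\,b^{2/q}\big).\tag{4.10}
$$

*Step 3: chaining.* Let $\mathbf F=Q\mathbf F$ and $\|\mathbf F\|_2\le1$. Put

$$
b_n=2^{-n/8},\qquad\mathbf F^n=\mathbf F\,1_{\{|\mathbf F|\le b_n/\varepsilon\}},\qquad\mathbf D^n=|\mathbf F^n-\mathbf F^{n+1}| .
$$

Let $M_n(\mathbf G)$ be the maximum of $|S_I(\mathbf G)|$ over the $2^n$ dyadic intervals of length $2^{-n}$.

For $u\in[0,1)$, let $u_n=2^{-n}\lfloor2^nu\rfloor$. Each interval $[u_{n-1},u_n)$ is empty or dyadic of length $2^{-n}$. On it, replace $\mathbf F$ by $\mathbf F^n$. The error is bounded by $|\mathbf F-\mathbf F^0|+\sum_{i<n}\mathbf D^i$. The nonnegative array $\mathbf D^i$ is thus integrated over $[u_i,u)$, which lies in one dyadic interval of length $2^{-i}$. Therefore

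$$
\sup_{u\le1}|S_{[0,u]}(\mathbf F)|\le S_{[0,1]}(|\mathbf F-\mathbf F^0|)+\sum_{n\ge0}\big(M_n(\mathbf F^n)+M_n(\mathbf D^n)\big).
$$

We have $\|\mathbf F-\mathbf F^n\|_1\le\varepsilon/b_n$ and $\|\mathbf D^n\|_1\le\varepsilon/b_{n+1}$, and all these arrays have $\|\cdot\|_2\le1$. By (4.9), the first term has $L^2$ norm at most $C\varepsilon$.

Let $\mathbf G$ be $\mathbf F^n$ or $\mathbf D^n$. Since $(1-Q)\mathbf F^n=-(1-Q)(\mathbf F-\mathbf F^n)$, the bound (4.8) gives in both cases

$$
\|(1-Q)S_I(\mathbf G)\|_4\le C|I|^{1/2}\varepsilon/b_n .
$$

Together with (4.10), summation over the dyadic intervals yields

$$
EM_n(\mathbf G)^4\le C\varepsilon^4\big(2^{-n}+b_n^{2/q}+2^{-n}b_n^{-4}\big)\le C\varepsilon^42^{-n/(4q)}.
$$

The fourth roots are summable, so the supremum has $L^2$ norm at most $C\varepsilon$. This proves (i).

**(ii)** The inequality $V_q(2t)\le4V_q(t)$ follows from stationarity. For the other one, we adapt the description of even order joint spectral radii by tensor powers (Protasov [22], Blondel and Nesterov [6]).

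By monotone convergence in the definition of $\Lambda_q$, we may retain finitely many windows and replace each by a finite dimensional subspace. Let $\mathcal E=\bigoplus_jK_j^{\otimes q}$, and define $A:\mathcal E\to\mathfrak H^{\otimes q}$ by $Ax=\sum_j\sqrt{a_j}\,x_j$. With $w(s)=(2t-|s|)_+$, put

$$
M(s)=A^*U_s^{\otimes q}A,\qquad T_\lambda=\int w(s)e^{i\lambda s}M(s)\,ds,\quad\lambda\in\mathbb R .
$$

The $(i,j)$ block of $M(s)$ is $\sqrt{a_ia_j}\,R_{ij}(s)^{\otimes q}$, where $R_{ij}(s)=P_{i,0}U_s|_{K_j}$. Each $T_\lambda$ is self-adjoint on the complexification of $\mathcal E$. The operator $T_0$ preserves the subspace of vectors whose components are symmetric tensors. On that subspace,

$$
0\le\langle x,T_0x\rangle=v_{I_q(Ax)}(2t)/q!\le V_q(2t)|x|^2 .
$$

Let $\omega_j=E\xi_j^{\otimes q}$, where $\xi_j$ is an auxiliary standard Gaussian vector in $K_j$. Then $\omega=(\omega_j)$ lies in the symmetric subspace. Let $R:K_j\to K_i$ be linear, and let $\xi_i'$ be a copy of $\xi_i$ independent of $\xi_j$. Since $q$ is even, Jensen's inequality gives

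$$
\langle\omega_i,R^{\otimes q}\omega_j\rangle=E\langle\xi_i',R\xi_j\rangle^q\ge\|R\|_{HS}^q\ge\|R^{\otimes q}\| .
$$

Expand $T_\lambda^n$ as a sum over $j_0,\dots,j_n$ and an integral over $s_1,\dots,s_n$. Apply the last inequality to each product $R=R_{j_0j_1}(s_1)\cdots R_{j_{n-1}j_n}(s_n)$. As $w\ge0$, we obtain

$$
\|T_\lambda\|^n=\|T_\lambda^n\|\le\langle\omega,T_0^n\omega\rangle\le|\omega|^2V_q(2t)^n .
$$

Letting $n\to\infty$ gives $\|T_\lambda\|\le V_q(2t)$ for all $\lambda$, with no dependence on the dimensions.

Finally, let $y\in L^2(\mathbb R;\mathcal E)$ vanish outside $[0,t]$. Then

$$
\begin{aligned}
t\,\Big|\int_0^tU_s^{\otimes q}Ay(s)\,ds\Big|^2
&\le\int_{\mathbb R}\Big|\int_z^{z+2t}U_s^{\otimes q}Ay(s)\,ds\Big|^2dz\\
&=\iint w(s-u)\langle M(s-u)y(s),y(u)\rangle\,ds\,du .
\end{aligned}
$$

By Plancherel's theorem, this is at most $V_q(2t)\int|y|^2$. Hence (4.6) holds with the constant $V_q(2t)/t$. □

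### 4.3. Proof of Corollary 2.1

Take the single window $\mathbb RN_0$. By Karamata's theorem, $v_{\mathcal H_q(N_0)}(t)=2q!\int_0^tL\sim2q!\,tL(t)$. Theorem 2.1 now gives (i) and the sufficiency in (ii).

For necessity, (1.2) with $f=\mathcal H_q$ gives (2.2), by Lemmas 4.1(ii) and 4.3. With $f=\mathcal H_q+\mathcal H_{q+1}$, the variances in (1.2) converge by (A2). Hence $v_{\mathcal H_{q+1}(N_0)}(t)=o(tL(t))$, and so $\ell_{q+1}=o(L)$.

Under (1.1), Lemma 4.2 and (4.5) give $\ell_{q+1}=o(L)$ and $\kappa_{\mathcal H_q(N_0)}^2=o(tL)$. Then (2.2) follows from Lemma 4.3. □

### 4.4. Proof of Theorem 3.1

For a step function $\varphi$, write $B(\varphi)=\int\varphi\,dB$. Its variance is a constant times $\int|\hat\varphi(\lambda)|^2|\lambda|^{1-2H}d\lambda$ [23, Section 7.2]. If $\varphi$ is supported in $[-1,1]$, then

$$
\Big|\int\varphi g\Big|\le C\,|B(\varphi)|\,\|g\|_{C^1[-2,2]}.\tag{4.11}
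$$

Indeed, multiply $g$ by a smooth cutoff $\chi$ that equals one on $[-1,1]$ and is supported in $(-2,2)$. Since $|2H-1|<1$, we have $\int|\widehat{\chi g}|^2|\lambda|^{2H-1}d\lambda\le C\|g\|_{C^1}^2$. Parseval's identity and the Cauchy–Schwarz inequality give (4.11).

Taking $g=1$, we find $e\in K(1)$ with $\langle e,B(\varphi)\rangle=\int\varphi$. By the Cameron–Martin formula, $c_k(G)=E[G\,I_k(e^{\otimes k})]$ for $G\in L^2(K(1))$.

For $\varphi,\psi$ supported in $[-1,1]$ and $|s|\ge8$,

$$
\langle B(\varphi),U_sB(\psi)\rangle=\alpha\iint\varphi(x)\psi(y)|s+y-x|^{2H-2}dx\,dy .
$$

On $[-2,2]^2$, the function $|s+y-x|^{2H-2}-|s|^{2H-2}$ and its derivatives up to order two are $O(|s|^{2H-3})$. Apply (4.11) in each variable. The compression $R(s)$ of $U_s$ to $K(1)$ then satisfies

$$
\big\|R(s)-\alpha|s|^{2H-2}e\otimes e\big\|\le C|s|^{2H-3},\qquad|s|\ge8.\tag{4.12}
$$

The error is integrable. In particular, $\rho^k=\|R(\cdot)\|^k$ is integrable for short $k$.

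**LEMMA 4.4.** *Let $G\in L^2(K(m))$, $m\ge1$ and $t>0$. The following hold with constants independent of $G$, $m$ and $t$.*

(a) $|c_k(G)|\le Cm^{k(1-H)}\|G\|_2$.

(b) *If only short orders occur in $G$, then $E\sup_{u\le1}Z_t^G(u)^2\le Cmt\|G\|_2^2$.*

(c) *If $G=J_kG$, and either $k$ is short or $c_k(G)=0$, then $G$ is $1$-regular and $v_G(t)\le Cmt\|G\|_2^2$.*

(d) *If $G=J_kG$ with $k$ critical, then $\kappa_G(t)^2\le Cmt\|G\|_2^2$.*

*Proof.* The isometry $\Sigma B_u=m^{-H}B_{mu}$ maps $K(1)$ onto $K(m)$. It satisfies $Z_t^{\Sigma G}=m\Sigma Z_{t/m}^G$ and $c_k(\Sigma G)=m^{k(1-H)}c_k(G)$. So we may take $m=1$.

Then (a) is clear, and (b) follows from (4.4) and Theorem 2.2(i). Part (d) follows from (4.5) and $\rho(s)\le C|s|^{-1/k}$. For short $k$ the covariance of $G$ is integrable, and (c) follows from (4.5) and Lemma 4.2(i).

It remains to treat $G=I_k(\phi)$ with $\phi\perp e^{\otimes k}$. By (4.12), its covariance is at most $C(1+|s|)^{2H-3}\|G\|_2^2$ in modulus. This gives the bound on $v_G$ and the convergence of $v_G(t)/t$.

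Let $K^0=K(1)\cap e^\perp$. By (4.12), the function $\rho$ of the window $K^0$ is integrable. Moreover, $\phi$ is an orthogonal sum of fewer than $2^k$ tensors, each having one tensor factor in $K^0$. Argue as for (4.5), applying (4.4) for $K^0$ in that factor, and (4.4) for $K(1)$ in a factor on the other side of $x\otimes y$. This gives $\kappa_G(t)^2\le C\ell_1(t)\|G\|_2^2=o(t)$. □

Put $G_0=F^{(1)}$ and $G_j=F^{(2^j)}-F^{(2^{j-1})}$ for $j\ge1$. Then $F=\sum G_j$, and (3.1) gives $\sum2^{j/2}\|G_j\|_2<\infty$. By (a), the limits $c_k(F)$ exist for long or critical $k$. By (b) and dominated convergence, (4.3) holds with $L\equiv1$.

Call a series $\sum Y_j$ in the $k$th chaos *admissible* if each $Y_j\in L^2(K(2^j))$ satisfies the hypothesis of (c) and $\sum2^{j/2}\|Y_j\|_2<\infty$. By (c) and (4.1), its sum is $1$-regular. Thus $J_kF$ is $1$-regular for short $k$.

For the other orders $k$, put $\theta=k(1-H)$ and

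$$
X_j=I_k\big((2^{-j}B_{2^j})^{\otimes k}\big)/k!,\qquad d_j=c_k(G_j),\qquad\gamma_j=d_0+\dots+d_j .
$$

Then $c_k(X_j)=1$, $\|X_j\|_2\le2^{-j\theta}$ and $\sum|d_j|<\infty$.

*Long orders with $c_k(F)=0$.* Here $|\gamma_j|\le C\sum_{i>j}2^{i\theta}\|G_i\|_2$. Since $\theta<1/2$, it follows that $\sum2^{j/2}\|\gamma_jX_j\|_2<\infty$. With $\gamma_{-1}X_{-1}=0$, the series

$$
J_kF=\sum_j\big(J_kG_j-\gamma_jX_j+\gamma_{j-1}X_{j-1}\big)
$$

is therefore admissible. So $J_kF$ is $1$-regular.

*The critical order $k=q$.* Write $J_qF=Y'+Y$, where $Y'=\sum(J_qG_j-d_jX_j)$ is admissible and $Y=\sum d_jX_j$. We have $E[X_iU_sX_j]=\varrho_{ij}(s)^q/q!$. Here $\varrho_{ij}(s)$ is the average of $\alpha|s+y-x|^{-1/q}$ over $x\in[0,2^i]$ and $y\in[0,2^j]$.

Let $m=\max(2^i,2^j)$. Averaging first over the longer interval gives $0\le\varrho_{ij}^q\le C/m$. For $|s|\ge2m$ we have $\varrho_{ij}(s)^q=\alpha^q/|s|+O(m/s^2)$. Hence

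$$
\int\big|\varrho_{ij}(s)^q-\alpha^q|s|^{-1}1_{\{|s|\ge m\}}\big|\,ds\le C .
$$

So the covariance of $Y$ equals $\alpha^q(q!|s|)^{-1}(\sum_{2^j\le|s|}d_j)^2$, up to an error of $L^1$ norm $O((\sum|d_j|)^2)$. For any absolutely summable $(d_j)$, and uniformly in $t$, this gives

$$
\frac{v_Y(t)}t=\frac{2\alpha^q\log2}{q!}\sum_{0\le n\le\log_2t}(d_0+\dots+d_n)^2+O\Big(\big(\textstyle\sum_j|d_j|\big)^2\Big).\tag{4.13}
$$

If $L_F\to\infty$, then $L_F$ varies slowly because $(\gamma_j)$ is bounded. Also $v_{J_qF}(t)\sim(2\alpha^q/q!)\,tL_F(t)$, while $\kappa_{J_qF}(t)^2=O(t)$ by (d). Thus $J_qF$ is $L_F$-regular.

If $L_F$ is bounded, then $\sum\gamma_j^2<\infty$. Let $Y^n=\gamma_nX_n+\sum_{j>n}d_jX_j$. Then $J_qF-Y^n$ is the sum of an admissible series, and $\sup_tv_{Y^n}(t)/t\to0$ by (4.13). By (4.1), $J_qF$ is $1$-regular.

Lemma 4.1 now proves (ii) and (iii).

In case (i), subtract $\sum_{k\text{ long}}c_k(F)\mathcal H_k(B_1)/k!$ from $F$. The remainder falls under (ii) or (iii), so its integral is $O_P((t\log t)^{1/2})$, locally uniformly. For long $k$, the covariance of $\mathcal H_k(B_1)$ is asymptotic to $k!\,\alpha^k|s|^{-2\theta}$, whence

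$$
v_{\mathcal H_k(B_1)}(t)\sim\frac{k!\,\alpha^k\,t^{2-2\theta}}{(1-\theta)(1-2\theta)} .
$$

By Taqqu's theorem [24], $Z_t^{\mathcal H_k(B_1)}$ divided by the square root of this variance converges in $C(\mathbb R_0^+)$ to $B^{k,H}$. The term with $k=q$ dominates, which proves (i). □

### 4.5. Proof of Theorem 3.2

Let $b_j=\delta(2^j)-\delta(2^{j+1})\ge0$. The hypothesis gives $\sum b_j2^{j/2}=\infty$. We take $F=\sum b_jY_j$ with $Y_j\in L^2(K(2^j))$ and $\|Y_j\|_2\le1$. Then $\delta_F(m)\le\sum_{2^j>m}b_j\le\delta(m)$.

For (i), let $k$ be even and short. The covariance of $\mathcal H_k(B_1)$ is nonnegative, with integral $\sigma^2\in(0,\infty)$. Take $L\equiv1$ and

$$
Y_j=\sigma^{-1}2^{-j/2}\int_{-2^j}^0U_s\mathcal H_k(B_1)\,ds .
$$

For (ii), take $L=\log$ and $Y_j=2^{j/2}X_j$.

In both cases $E[Y_iU_sY_j]\ge0$ for all $i,j,s$. So $v_F$ is at least the corresponding variance of any partial sum of the series. Integrating the covariances in case (i), and using (4.13) in case (ii), we find $c>0$ with

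$$
\liminf_{t\to\infty}\frac{v_F(t)}{tL(t)}\ge c\Big(\sum_{j\le n}b_j2^{j/2}\Big)^2\qquad\text{for every }n .
$$

Thus $v_F(t)/(tL(t))\to\infty$. Since $F$ lies in one chaos, (A2) rules out tightness. □

## APPENDIX: FACTS ON WIENER CHAOS

**(A1)** ([19, Section 1.1].) The space $J_kL^2(K)$ consists of the multiple integrals $I_k(\phi)$ with symmetric $\phi\in K^{\otimes k}$. We have $EI_k(\phi)^2=k!|\phi|^2$ and $U_sI_k(\phi)=I_k(U_s^{\otimes k}\phi)$. The variables $\mathcal H_k(h)=I_k(h^{\otimes k})$, with $h\in K$ and $|h|=1$, span a dense subspace.

**(A2)** (Hypercontractivity; [14, Chapters 5 and 6].) On a fixed finite sum of chaoses, all $L^\beta$ norms with $\beta<\infty$ are equivalent, and a tight family is bounded in each of them. For $\beta>1$, $J_k$ is bounded from $L^\beta$ to $L^2$. The constants do not depend on $\mathfrak H$.

**(A3)** (Nualart–Peccati and Peccati–Tudor; [18, Theorems 5.2.7 and 6.2.3].) Suppose that the variances of $I_k(\phi_n)$ converge. Then $I_k(\phi_n)$ is asymptotically normal if and only if the contractions $\phi_n\otimes_l\phi_n$ tend to zero for $1\le l<k$. A vector of multiple integrals of fixed orders, with convergent covariance matrix, is asymptotically normal if each coordinate is.

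**(A4)** With $D$ the Malliavin derivative, let

$$
\mathcal RG=\sum_{k\ge q}[k(k-1)\cdots(k-q+1)]^{-1/2}D^qJ_kG .
$$

Then $E\langle\mathcal RG,\mathcal RY\rangle=E[Y\,Q_qG]$. If $G\in L^2(K)$, then $|\mathcal RG|\in L^2(K)$, the variable $\mathcal RU_sG$ takes values in $(U_sK)^{\otimes q}$, and $|\mathcal RU_sG|=U_s|\mathcal RG|$.

Let $1<\beta<\infty$. Meyer's inequality [19, Theorem 1.5.1] gives $\|D^qG\|_\beta\le C\|\sum_kk^{q/2}J_kG\|_\beta$. His multiplier theorem [19, Theorem 1.4.2] states that $\sum m(k)J_k$ is bounded on $L^\beta$ if $m(k)=g(1/k)$ for large $k$, with $g$ analytic near zero. Taking $g(x)=\prod_{i<q}(1-ix)^{-1/2}$, we get

$$
\|\mathcal RG\|_\beta\le C_{q,\beta}\|G\|_\beta .
$$

By duality, the case $\beta=4/3$ yields $\|Q_qG\|_4\le C_q\|\mathcal RG\|_4$.
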